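# A short proof of the Chern–Lashof theorem for frontals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamauchi extended the Chern–Lashof theorem on total absolute curvature to admissible frontals, a class of submanifolds with singularities. He also characterized the case of total absolute curvature 2 when all singular points are of the first kind. We derive both theorems from three short lemmas. The proof uses no adapted coordinates and no induction on the codimension, and it does not assume the classical Chern–Lashof theorem. It also shows that the hypotheses of admissibility, orientability and co-orientability can be reduced to non-degeneracy of the singular points.

## 1. Introduction

### Definitions

Let $n,r\ge 1$, and let $M$ be a closed (non-empty, compact, without boundary) smooth $n$-manifold. A *frontal* is a smooth map $f:M\to\mathbb R^{n+r}$ that is an immersion on a dense set and admits a smooth field of $n$-dimensional linear subspaces $\Pi(p)\supset df(T_pM)$.

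Let $J$ be the $n\times n$ matrix of $df:TM\to\Pi$ in local frames, and put $\lambda=\det J$. The *singular set* is $\Sigma=\{\lambda=0\}$. We call $f$ *non-degenerate* if $d\lambda\neq0$ at every point of $\Sigma$. In that case $\Sigma$ is a compact hypersurface of $M$, possibly empty. Moreover $df$ has rank $n-1$ on $\Sigma$, because $d\lambda=\operatorname{tr}(\operatorname{adj}(J)\,dJ)$ forces the adjugate $\operatorname{adj}(J)$ to be non-zero.

A point $p\in\Sigma$ is of the *first kind* if $\ker df_p\not\subset T_p\Sigma$, or equivalently if
$$df(T_p\Sigma)=df(T_pM).\tag{1}$$
Otherwise it is of the *second kind*. A non-degenerate frontal is *admissible* if its points of the second kind lie in a hypersurface of $\Sigma$.

Let $f$ be non-degenerate. Write $N_p=df(T_pM)^\perp$, and let $S$ be the unit sphere of $\mathbb R^{n+r}$, with volume form $\omega$. The sphere bundles
$$B=\{(p,w)\in M\times S: w\perp\Pi(p)\},\qquad \bar B=\{(p,w)\in\Sigma\times S: w\in N_p\}$$
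both have dimension $n+r-1=\dim S$. The *Gauss map* on their disjoint union is $\nu(p,w)=w$, and the *total absolute curvature* is
$$\tau(f)=\frac1{\operatorname{vol}S}\int_{B\sqcup\bar B}|\nu^*\omega|.$$

For admissible frontals this agrees with the definition in [Y1]. Indeed, over a regular point of $f$, the map $d\nu$ is block triangular. Its diagonal blocks are the identity along the fibre and $-A_w$ along $M$, where $A_w$ is the shape operator. Hence $|\nu^*\omega|=|G|\,d\mu_B$, where $G=\det A_w$ is the Lipschitz–Killing curvature. The same computation for $f|_\Sigma$ gives $|\nu^*\omega|=|\bar G|\,d\mu_{\bar B}$ over points of the first kind. The integrands in [Y1] are the continuous extensions of these two densities.

### The theorems

**Theorem A.** *Let $f:M\to\mathbb R^{n+r}$ be a non-degenerate frontal.*

1. *$\tau(f)\ge\sum_i b_i(M)$, where the $b_i$ are the Betti numbers over any field.*
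2. *If $\tau(f)<3$, then $M$ is homeomorphic to $S^n$.*
3. *If $\tau(f)=2$, then $f(M)$ lies in an $(n+1)$-dimensional affine subspace.*

**Theorem B.** *Suppose in addition that $\Sigma$ is non-empty and consists of points of the first kind. Then $\tau(f)=2$ if and only if the following three conditions hold:*

- (a) *$M$ and $\Sigma$ are homeomorphic to $S^n$ and $S^{n-1}$, respectively;*
- (b) *$f(M)$ is a closed convex domain in an $n$-dimensional affine subspace;*
- (c) *$f(\Sigma)$ is the boundary of $f(M)$ in that subspace.*

### Previous work

For immersions, Theorem A is due to Chern and Lashof [CL1, CL2]. They also showed that an immersion has $\tau=2$ exactly when it is an embedding onto a convex hypersurface of an $(n+1)$-dimensional affine subspace. Kuiper [K] developed the general theory of minimal total absolute curvature. A recent alternative proof of the equality case, for equiaffine immersions, is given in [Y2].

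Kossowski and Scherfner [KS] proved the inequality for two-dimensional wave fronts in $\mathbb R^3$. Yamauchi [Y1] proved Theorems A and B for co-orientable admissible frontals on oriented manifolds. His is the only earlier proof of these theorems that I know of.

### What is new

As in [CL1, CL2, Y1], we interpret $\tau$ as the mean number of critical points of a height function. Each of the three substantial steps of [Y1] is then replaced by a shorter argument.

- **Almost every height function is Morse.** The proof in [Y1] computes Hessians in adapted coordinates at points of the first kind, and uses admissibility to discard points of the second kind. Lemma 1 treats both kinds at once by Cramer's rule. This is why admissibility is no longer needed.

- **The dimension bound.** The proof in [Y1] lowers the codimension one step at a time. Each step treats the regular and singular sets separately and then checks that $\tau$ is preserved. Lemma 2 instead finds the exact dimension of the affine hull from a single point. It yields both the $n+1$ of Theorem A and the $n$ of Theorem B. It combines the perturbation argument of [CL1] with Kuiper's idea [K] of considering the whole normal space at one non-degenerate critical point.

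- **Convexity.** The proof in [Y1] invokes the classical equality theorem in both directions and adds two arguments with distance functions. We use Lemma 3 and connectedness in one direction, and a Morse inequality in the other. Lemma 3 rests on the classical fact that a Gauss map of constant rank has flat fibres [CL2, HN], and we prove what we need of this. Choosing the fibre by Sard's theorem avoids any study of the points where the rank drops.

Besides the implicit function and constant rank theorems and the existence of supporting hyperplanes, we use only the following textbook results.

- *Sard's theorem:* the critical values of a smooth map form a null set.
- *The area formula:* $\int|\nu^*\omega|=\int_S\#\nu^{-1}(w)\,\omega$ for a smooth map $\nu$ to $S$ from a compact manifold of the same dimension.
- *The Morse inequalities* [M, §5]: if a Morse function on a closed manifold has $c_i$ critical points of index $i$, then $c_i\ge b_i$ and $c_1-c_0\ge b_1-b_0$.
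- *Reeb's theorem* [M, Theorem 4.1]: a closed manifold carrying a Morse function with exactly two critical points is homeomorphic to a sphere.

## 2. Counting critical points

For $w\in\mathbb R^{n+r}$, let $h_w=\langle f,w\rangle$ be the height function, and let $c(w)$ be its number of critical points. A point $p$ is critical for $h_w$ exactly when $w\in N_p$.

**Lemma 1.** *The mean of $c$ over $S$ is $\tau(f)$, and $h_w$ is a Morse function for almost every $w\in S$.*

*Proof.* The bundle $B|_\Sigma$ has dimension $\dim S-1$. By Sard's theorem, almost every $w\in S$ is therefore a regular value of $\nu$ lying outside $\nu(B|_\Sigma)$. Fix such a $w$. A point $p$ is critical for $h_w$ exactly when $(p,w)$ lies in $B$ or in $\bar B$, and $(p,w)$ cannot lie in both. So $c(w)=\#\nu^{-1}(w)$, and the area formula gives the first claim.

Let $p$ be a critical point of $h_w$, with Hessian $H$, and let $X\in\ker H$. We must show that $X=0$. Extend $X$ to a local vector field. The function $(q,v)\mapsto\langle df_q(X),v\rangle$ vanishes on $B\sqcup\bar B$. Differentiating it at $(p,w)$ along a tangent vector $(Y,u)$ gives
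$$\langle df_p(X),u\rangle=-H(X,Y)=0 .$$
Since $w$ is a regular value, $u$ ranges over all of $w^\perp$. Also $\langle df_p(X),w\rangle=0$. Hence $df_p(X)=0$. If $p\notin\Sigma$, this gives $X=0$.

If $p\in\Sigma$, then $w\not\perp\Pi(p)$ by the choice of $w$. Take a local section $e$ of $\Pi$ with $\langle e(p),w\rangle\ne0$. By Cramer's rule, the smooth vector field $\eta=\operatorname{adj}(J)\,e$ satisfies $df(\eta)=\lambda e$. Thus $dh_w(\eta)=\lambda\langle e,w\rangle$, and differentiating at $p$ gives
$$H(\eta_p,\cdot)=\langle e(p),w\rangle\,d\lambda_p\neq0 .$$
The line $\ker df_p$ therefore contains a vector $\eta_p\notin\ker H$. So it meets $\ker H$ only in $0$, and again $X=0$. ∎

**Proof of Theorem A(1) and A(2).** By Lemma 1 and the Morse inequalities, $c\ge\sum b_i(M)$ almost everywhere. Averaging gives A(1). If $\tau(f)<3$, then some Morse height function has fewer than three critical points. It has a maximum and a minimum, so it has exactly two, and Reeb's theorem gives A(2). ∎

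## 3. The dimension of the affine hull

Translate $f$ so that $0\in f(M)$, and let $P$ be the linear span of $f(M)$. The function $h_w$ depends only on the orthogonal projection of $w$ to $P$, and $h_v$ is non-constant for every non-zero $v\in P$.

Call a critical point $p$ of $h_v$ *intermediate* if $\min h_v<h_v(p)<\max h_v$.

Suppose that $\tau(f)=2$. Since $c\ge2$ everywhere, Lemma 1 gives $c=2$ almost everywhere on $S$. Rescaling and projecting to $P$, we obtain:

> $(*)$ For a dense set of $v\in P$, the function $h_v$ is Morse with exactly two critical points. In particular, it has no intermediate critical point.

**Lemma 2.** *If $\tau(f)=2$ and $p$ is a non-degenerate critical point of some height function, then $\dim P=\operatorname{rank}df_p+1$.*

*Proof.* Let $W=P\cap N_p$, the orthogonal complement of $df(T_pM)$ in $P$. We must show that $\dim W=1$. In fixed coordinates at $p$, the function $D(v)=\det\operatorname{Hess}_p h_v$ is a polynomial on $W$ with $D(0)=0$. By hypothesis it is not identically zero. So $W\neq\{0\}$, and $\{D\ne0\}$ is dense in $W$.

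If $D(v)\neq0$, then $p$ is not intermediate for $h_v$. Otherwise the implicit function theorem would give an intermediate critical point of $h_{v'}$ for every $v'\in P$ near $v$, contrary to $(*)$. Hence the two closed sets
$$C=\{v\in W: h_v(p)=\max h_v\},\qquad -C=\{v\in W:h_v(p)=\min h_v\}$$
cover a dense subset of $W$, and so cover $W$. They meet only in $0$, because $h_v$ is non-constant for $v\neq0$. Thus $W\setminus\{0\}$ is disconnected, which forces $\dim W=1$. ∎

**Proof of Theorem A(3).** Apply Lemma 2 to any critical point of a Morse height function. It gives $\dim P\le n+1$. ∎

## 4. Convexity

**Lemma 3.** *Let $g:\Lambda\to\mathbb R^{m+1}$ be an immersion of a closed $m$-manifold, $m\ge0$, with unit normal field $\xi$. Let $O\subset\mathbb R^{m+1}$ be open, and let $U\subset\Lambda$ be the set of points whose affine tangent hyperplane meets $O$. If $U\ne\emptyset$, then $\xi(U)$ has non-empty interior in $S^m$.*

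*Proof.* The set $U$ is open. Let $k$ be the maximal rank of $d\xi$ on $U$. It suffices to show that $k=m$, so suppose that $k<m$.

Choose a linear map $L:\mathbb R^{m+1}\to\mathbb R^k$ such that $L\circ\xi$ has rank $k$ at some point of $U$. Then $L(\xi(U))$ has interior points, so by Sard's theorem it contains a regular value of $L\circ\xi|_U$. Let $F\subset U$ be a connected component of the fibre over this value. It is a submanifold of dimension $m-k>0$, closed in $U$.

Along $F$ we have $\ker d\xi\subset\ker d(L\circ\xi)=TF$, and equality holds because $\operatorname{rank}d\xi\le k$. So $\xi$ is constant on $F$. So is $\langle g,\xi\rangle$, whose differential is $\langle g,d\xi\rangle$. Hence all points of the closure of $F$ have the same tangent hyperplane, and therefore lie in $U$. It follows that $F$ is compact.

By the symmetry of the second fundamental form, $dg(\ker d\xi)$ is orthogonal to $\operatorname{im}d\xi$. Counting dimensions, we get along $F$
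$$dg(TF)=(\mathbb R\xi\oplus\operatorname{im}d\xi)^\perp .$$
Near each point of $F$, the map $\xi$ has constant rank $k$. It is therefore locally a submersion onto a $k$-dimensional submanifold of $S^m$, and $\operatorname{im}d\xi_q$ is the tangent space of that submanifold at $\xi(q)$. Since $\xi$ is constant on $F$, the space $\operatorname{im}d\xi$ is locally constant on $F$.

Thus $dg(TF)$ is one fixed subspace $V\neq\{0\}$. For $0\ne a\in V$, the function $\langle g,a\rangle$ has no critical point on the closed manifold $F$. This is impossible. ∎

**Proof of Theorem B, necessity.** Suppose that $\tau(f)=2$, and fix $v$ as in $(*)$. By (1), every critical point of $h_v|_\Sigma$ is a critical point of $h_v$. There is at least one, since $\Sigma$ is compact and non-empty. Lemma 2 at this point gives $\dim P=n$.

So $f:M\to P$ is a local diffeomorphism off $\Sigma$, and both critical points of $h_v$ lie on $\Sigma$. Their Hessians are definite, and remain so on $T\Sigma$. Hence $h_v|_\Sigma$ is also Morse with exactly two critical points. Reeb's theorem, applied to $M$ and to $\Sigma$, gives (a). (If $n=1$, every point of $\Sigma$ is critical, so $\Sigma$ consists of two points.)

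Let $K$ be the convex hull of $f(M)$. It is compact, and its interior $K^\circ$ in $P$ is non-empty. Consider the double cover
$$\Lambda=\{(p,u)\in\bar B:u\in P\}$$
of $\Sigma$. By (1), $g(p,u)=f(p)$ immerses $\Lambda$ as a hypersurface of $P$, with unit normal $u$. If the tangent hyperplane at $(p,u)$ meets $K^\circ$, then $p$ is an intermediate critical point of $h_u$. By $(*)$, the set of such $u$ has empty interior in the unit sphere of $P$. By Lemma 3, no tangent hyperplane meets $K^\circ$. In particular, $f(\Sigma)\subset\partial K$.

The non-empty set $f(M\setminus\Sigma)$ is open in $P$, so it lies in $K^\circ$. It therefore equals $f(M)\cap K^\circ$, which is closed in $K^\circ$. By connectedness, $f(M\setminus\Sigma)=K^\circ$. Since $f(M)$ is compact, we get $f(M)=K$ and then $f(\Sigma)=\partial K$. These are (b) and (c).

**Sufficiency.** Assume (a)–(c), so that $\dim P=n$. By Lemma 1, it suffices to show that every Morse height function $h_v$, with $0\neq v\in P$, has at most two critical points.

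Let $p$ be a critical point of $h_v$. Then $df_p$ does not map onto $P$, so $p\in\Sigma$. If $n=1$ we are done, because $\Sigma$ has two points.

Let $n\ge2$. By (b) and (c), the convex set $f(M)$ has a supporting hyperplane in $P$ at $f(p)$. If $u\in P$ is its outer normal, then $p$ is a maximum point of $h_u$. So $u$ and $v$ both lie on the line $P\cap N_p$, and $p$ is a maximum or a minimum point of $h_v$.

Hence $h_v$ has no critical point of index 1, and the Morse inequality gives $c_0\le b_0-b_1\le1$. So $h_v$ has only one minimum point. The same argument for $-h_v$ shows that it has only one maximum point. Thus $c(v)=2$. ∎

**Remark.** Theorem A covers frontals that are not admissible. For example, define $f:\mathbb{RP}^2\to\mathbb R^3$ by $f([x])=x_3x$ for $|x|=1$. Its image is a round sphere, whose tangent planes give $\Pi$, and locally $\lambda$ is a non-vanishing multiple of $x_3$. The singular circle $\{x_3=0\}$ is mapped to a point, so every singular point is of the second kind. For almost every $w$, the quadratic form $h_w=x_3\langle x,w\rangle$ has three distinct eigenvalues. Hence $\tau(f)=3$, and equality holds in A(1) over $\mathbb Z/2$.
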